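# A short proof that arclength null quadrature domains have roof functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Khavinson and Lundberg proved that an arclength null quadrature domain bounded by finitely many smooth curves admits a roof function. We give a short proof that uses only textbook facts about conformal maps. It needs no structure theory of Smirnov spaces, no growth theorem of Denjoy–Carleman–Ahlfors type, and no classification result. Positivity comes from a parity argument: Koebe's distortion theorem shows that a certain pole has order at most three, and positivity of arclength excludes order three.

## 1. Introduction

Let $\Omega\subset\mathbb C$ be a domain whose nonempty boundary consists of finitely many disjoint smooth curves. Each is a Jordan curve or a simple curve tending to $\infty$ in both directions. Smoothness of class $C^1$ suffices, and no regularity is assumed at infinity. Orient $\partial\Omega$ with $\Omega$ on the left, and let $T$ be the unit tangent. Then $dz=T\,ds$, and $iT$ is the inward unit normal.

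A holomorphic function $g$ on $\Omega$ belongs to $E^1(\Omega)$ if $\sup_k\int_{\gamma_k}|g|\,|dz|<\infty$ for some sequence of rectifiable cycles $\gamma_k$ that are homologous to zero in $\Omega$ and eventually surround each compact subset. The domain is an *arclength null quadrature domain* if

$$\int_{\partial\Omega}g\,ds=0\qquad\text{for all }g\in E^1(\Omega), \tag{1}$$

where boundary values are nontangential limits. A *roof function* is a positive harmonic function on $\Omega$ whose gradient extends continuously to $\partial\Omega$ and equals the inward unit normal there.

**Theorem** (Khavinson–Lundberg [KL, Theorem 2.2]). *Every arclength null quadrature domain bounded by finitely many smooth curves admits a roof function.*

### Previous work

Eremenko and Lundberg [EL, Proposition 1] showed that the existence of a roof function implies (1), and raised the question of the converse. To my knowledge, the only previous proof of the theorem is that of [KL]. It has three main parts.

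1. The function $\overline T$ is extended to a bounded holomorphic function, which yields a candidate $u$. This uses two theorems of Havinson and Tumarkin and the maximum principle for the Smirnov class.
2. For compact $\partial\Omega$, a classification result of Gustafsson [Gu, Remark 6.1] is invoked.
3. For unbounded $\partial\Omega$, positivity is proved by contradiction. One establishes linear growth of $u$, constructs three disjoint tracts with the help of further conformal maps, and applies the Denjoy–Carleman–Ahlfors method, following Kjellberg. A referee's simplification, recorded in [KL], replaces the last estimate by a theorem of Heins but still needs the three tracts.

### What is new

The contribution is a simpler proof of the full theorem. We keep the circular model and the candidate $u$ of [KL]. Part 1 reduces to one explicit family of test functions and the Poisson kernel. Part 2 becomes a computation of two residues. Part 3, the main difficulty, is replaced entirely by the local lemma of Section 3.

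That lemma reverses an implication in [EL, §4]. There positivity of $u$ is assumed, and used to show that $\partial u$ has at most double poles in the circular model. We bound the order of the poles first and deduce positivity. The distortion estimate we use also appears in [EL, Lemma 3], where it is combined with Carleman's log-log principle to remove a different singularity.

## 2. Classical facts used

A domain satisfying (1) is unbounded, since otherwise $g=1$ is a test function. Put $\Omega'=\Omega\cup\{\infty\}$ if $\partial\Omega$ is compact, and $\Omega'=\Omega$ otherwise. On the sphere, $\Omega'$ has finitely many boundary components. They are locally connected, and none is a point. We write $\overline\Omega$ for the closure in $\mathbb C$.

**(A) Circular model** (Koebe; [Go, Ch. V]). There is a conformal map $\varphi:D\to\Omega'$, where $D$ is a bounded domain whose boundary consists of finitely many disjoint circles. Write $\psi=\varphi^{-1}$.

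**(B) Boundary correspondence** (Carathéodory; [P, Ch. 2]). The map $\varphi$ extends continuously to $\overline D$, with values in the sphere. With $P=\varphi^{-1}(\infty)$, it maps $\overline D\setminus P$ homeomorphically onto $\overline\Omega$ and preserves the boundary orientation. The set $P$ is finite, since it contains no arc and $\partial D\setminus P\cong\partial\Omega$ has finitely many components.

**(C) Change of variables** (F. and M. Riesz; [P, Ch. 6], [Go, Ch. X]). The derivative $\psi'$ has nontangential limits almost everywhere on $\partial\Omega$, and $\psi$ is locally absolutely continuous along $\partial\Omega$ with $d\psi=\psi'\,dz$.

**(D) Distortion** (Koebe; [P, Ch. 1]). If $\Phi$ is holomorphic and injective in the disc $|t-c|<\rho$, then
$$|\Phi'(t)|\le 2\,|\Phi'(c)|\,\bigl(1-|t-c|/\rho\bigr)^{-3}.$$

Facts (B) and (C) are usually stated for maps of the disc. They carry over to $D$ because, by Schwarz reflection, near a boundary arc $\varphi$ is a Riemann map composed with a map that is conformal across the arc. Facts (A)–(C) also underlie the proof in [KL].

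## 3. A local lemma

Let $B^+=\{t:|t|<1,\ \operatorname{Im}t>0\}$.

**Lemma.** *Let $f$ and $\Phi$ be holomorphic in $B^+$, with $\Phi$ injective and $|f'|\le|\Phi'|$. Suppose that $f$ extends continuously to $(-1,0)$ and $(0,1)$, and that on each of these intervals $\operatorname{Im}f$ is constant and $\operatorname{Re}f$ is increasing. Then $\operatorname{Im}f$ is bounded below near $0$.*

*Proof.* By Schwarz reflection, $q=f'$ continues across each interval. Both continuations are given by $q(\bar t)=\overline{q(t)}$. Hence $q$ is holomorphic in $0<|t|<1$, its Laurent series $\sum a_nt^n$ has real coefficients, and

$$q(t)\ge0\qquad\text{for real }t\text{ with }0<|t|<1. \tag{2}$$

For $|x|\le\frac14$ and $0<y\le\frac14$, apply (D) in the disc with centre $x+\frac i4$ and radius $\frac14$. These discs lie in $B^+$ and their centres form a compact set, so $|\Phi'(x+iy)|\le My^{-3}$ for some constant $M$. By symmetry,
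$$|q(re^{i\theta})|\,|\sin\theta|^3\le Mr^{-3}\qquad(0<r\le\tfrac14,\ \theta\in\mathbb R).$$

Termwise integration gives
$$\frac1{2\pi r^{n}}\int_0^{2\pi}q(re^{i\theta})\,(1-e^{-2i\theta})^3e^{-in\theta}\,d\theta
=a_n-3a_{n+2}r^2+3a_{n+4}r^4-a_{n+6}r^6 .$$
Since $|1-e^{-2i\theta}|=2|\sin\theta|$, the left side has modulus at most $8Mr^{-n-3}$. Letting $r\to0$ shows that $a_n=0$ for $n\le-4$.

Now let $t\to0$ in (2) from both sides. This gives first $a_{-3}=0$ and then $a_{-2}\ge0$. Therefore $f(t)=-a_{-2}/t+a_{-1}\log t+O(1)$ near $0$, and
$$\operatorname{Im}f(t)=a_{-2}\frac{\operatorname{Im}t}{|t|^2}+a_{-1}\arg t+O(1).$$
In $B^+$ the first term is nonnegative and the second is bounded. $\square$

## 4. Proof of the theorem

### Step 1. Extending $\overline T$

For $w\in\mathbb C\setminus\overline D$, define a holomorphic function on $\Omega$ by
$$g_w(z)=\frac{\psi'(z)}{\psi(z)-w}.$$
It belongs to $E^1(\Omega)$ directly from the definition. Indeed, let $D_\varepsilon=\{\xi\in D:\operatorname{dist}(\xi,\partial D\cup P)>\varepsilon\}$. As $\varepsilon\to0$, the domains $\varphi(D_\varepsilon)$ exhaust $\Omega$, and
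$$\int_{\varphi(\partial D_\varepsilon)}|g_w|\,|dz|=\int_{\partial D_\varepsilon}\frac{|d\xi|}{|\xi-w|}=O(1).$$

The function $b=\overline{T\circ\varphi}$ is continuous and unimodular on $\partial D\setminus P$. Consider its Cauchy integral
$$\kappa(w)=\frac1{2\pi i}\int_{\partial D}\frac{b(\xi)\,d\xi}{\xi-w},\qquad w\notin\partial D.$$
For $w\notin\overline D$, fact (C), the relation $ds=\overline T\,dz$, and (1) give
$$2\pi i\,\kappa(w)=\int_{\partial\Omega}g_w\,ds=0 .$$

Let $w\in D$ be close to a boundary circle $\Gamma=\{|\xi-c|=\rho\}$. Its reflection $w^*$ in $\Gamma$ lies outside $\overline D$, so $\kappa(w)=\kappa(w)-\kappa(w^*)$. On $\Gamma$, oriented as part of $\partial D$, we have the classical identity
$$\frac1{2\pi i}\Bigl(\frac1{\xi-w}-\frac1{\xi-w^*}\Bigr)d\xi=\frac{\bigl|\rho^2-|w-c|^2\bigr|}{|\xi-w|^2}\,\frac{|d\xi|}{2\pi\rho},$$
whose right side is the Poisson kernel. On the other circles, the difference of the two Cauchy kernels tends uniformly to zero as $w$ approaches $\Gamma$. Thus $\kappa(w)$ is the Poisson integral of $b|_\Gamma$ plus $o(1)$.

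It follows that $\kappa(w)\to b(\xi)$ as $w\to\xi\in\partial D\setminus P$, and that $\limsup|\kappa|\le1$ at every point of $\partial D$. By the maximum principle, $|\kappa|\le1$ in $D$. Hence $h=\kappa\circ\psi$ is holomorphic in $\Omega'$ and continuous on $\overline\Omega$, with

$$|h|\le1\ \text{ in }\Omega,\qquad h=\overline T\ \text{ on }\partial\Omega. \tag{3}$$

### Step 2. The candidate

Let $F=\int h\,dz$ be a possibly multivalued primitive on $\Omega$. Near a boundary point, $\Omega$ is, after a rotation, the region above a $C^1$ graph. There each branch of $F$ has bounded derivative, so it extends continuously to the graph. Integrating along upward translates of the graph and passing to the limit gives

$$dF=\overline T\,dz=ds\qquad\text{along }\partial\Omega. \tag{4}$$

By Cauchy's theorem, the periods of $F$ are integer combinations of the integrals of $h\,dz$ over the closed boundary curves. These are real by (4). So
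$$u=\operatorname{Im}F$$
is single-valued and harmonic in $\Omega$, and continuous on $\overline\Omega$. Its gradient is $u_x+iu_y=i\overline h$, which equals the inward unit normal $iT$ on $\partial\Omega$.

It remains to show that $u$ is bounded below, for then $u$ plus a constant is a roof function. Since $\overline D$ is compact and $u\circ\varphi$ is continuous on $\overline D\setminus P$, it suffices to bound $u\circ\varphi$ below near each $p\in P$.

### Step 3. The lower bound

*Suppose that $p\in\partial D$.* Then $\partial\Omega$ is unbounded and $\Omega'=\Omega$. Choose a Möbius map $m$ with $m(0)=p$ that sends $B^+$ into $D$ and $(-1,1)\setminus\{0\}$ into $\partial D\setminus P$. Put $\Phi=\varphi\circ m$, and let $f$ be a branch of $F\circ\Phi$ on the simply connected set $B^+$.

The map $\Phi$ is injective, and $|f'|\le|\Phi'|$ by (3). As $t$ increases along $(-1,0)$ or $(0,1)$, the point $\Phi(t)$ moves along $\partial\Omega$ in the positive direction. By (4), $\operatorname{Im}f$ is constant and $\operatorname{Re}f$ is increasing on each interval. The Lemma shows that $u\circ\varphi\circ m=\operatorname{Im}f$ is bounded below near $0$, as required.

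*Suppose that $p\in D$.* Then $\partial\Omega$ is compact, of total length $\ell>0$, and $h(z)=c_0+c_1/z+O(z^{-2})$ at infinity. On $\partial\Omega$ we have $h\,dz=ds$ and $h^2dz=d\bar z$. Taking residues at infinity gives
$$\ell=\int_{\partial\Omega}h\,dz=-2\pi i\,c_1,\qquad 0=\int_{\partial\Omega}h^2\,dz=-4\pi i\,c_0c_1 .$$
Thus $c_1=i\ell/(2\pi)$ and $c_0=0$. Consequently $u(z)=\frac{\ell}{2\pi}\log|z|+O(1)$, which is bounded below near infinity.

This proves the theorem. $\blacksquare$

## 5. Remarks

**Normalization.** The proof in [KL] shows that $u$ is positive as soon as its boundary values are nonnegative. This also follows here. Suppose $u\ge0$ on $\partial\Omega$. Since $u$ is bounded below, for $\varepsilon>0$ the harmonic function
$$u(\varphi(w))+\varepsilon\sum_{p\in P}\log\frac{\operatorname{diam}D}{|w-p|}$$
tends to $+\infty$ at $P$. It is nonnegative on $\partial D\setminus P$, and hence in $D\setminus P$. Letting $\varepsilon\to0$ gives $u\ge0$, and then $u>0$ because $u$ is not constant.

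**The hypotheses of the Lemma.** The example $f=\Phi=t^{-2}$ shows that monotonicity cannot be dropped. The example $f=\Phi=-t^{-3}$ shows that injectivity cannot be dropped. In the second example $\operatorname{Im}f=r^{-3}\sin3\theta$ has a negative tract between two positive ones, which is the configuration excluded in [KL] by a global growth estimate.

**Standard devices.** Multiplying by a factor that vanishes where a circle meets the real axis, as in the Lemma, is a familiar device from resolvent estimates. The integral of $h^2\,dz$ in Step 3 is the Blasius force integral of plane hydrodynamics.

## References

[EL] A. Eremenko and E. Lundberg, *Quasi-exceptional domains*, Pacific J. Math. 276 (2015), 167–183; arXiv:1405.7754. Numbering follows the arXiv version.

[Go] G. M. Goluzin, *Geometric Theory of Functions of a Complex Variable*, Transl. Math. Monographs 26, Amer. Math. Soc., 1969.

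[Gu] B. Gustafsson, *Application of half-order differentials on Riemann surfaces to quadrature identities for arc-length*, J. Analyse Math. 49 (1987), 54–89.

[KL] D. Khavinson and E. Lundberg, *A note on arclength null quadrature domains*, arXiv:2005.09822.

[P] Ch. Pommerenke, *Boundary Behaviour of Conformal Maps*, Grundlehren Math. Wiss. 299, Springer, 1992.
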